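# The exact parameters for turning Borel sets into clopen sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregoriades proved that a $\Delta^1_1$ set $A$ can be made effectively clopen in a finer Polish topology presented relative to some parameter recursive in Kleene's $\mathcal O$. We determine all parameters that work: $\varepsilon$ works if and only if the $\Delta^1_1(\varepsilon)$ points are dense in $A$ and in its complement. No hypothesis on the Borel class of $A$ or the dimension of the space is needed. We classify the resulting sets of parameters, answering a question of Gregoriades. We also give exact criteria for the refinement to be effectively finer than the original topology, to have no isolated points, and to vary in a Borel way.

## 1. Introduction

Throughout, $(X,d)$ is a recursively presented Polish space with topology $\mathcal T$, and $A\subseteq X$ is $\Delta^1_1$. Topological terms refer to $\mathcal T$ unless stated otherwise. We write $\mathcal N=\omega^\omega$, and $\alpha\le_h\varepsilon$ for $\alpha\in\Delta^1_1(\varepsilon)$.

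Following [G1, Definition 3.1], call $\varepsilon\in\mathcal N$ **good for $A$** if there is a complete metric $d_\infty$ on $X$, with an $\varepsilon$-recursive presentation, such that:

- **(G1)** its topology $\mathcal T_\infty$ contains $\mathcal T$;
- **(G2)** $A$ is $\Delta^0_1(\varepsilon)$ in $(X,d_\infty)$;
- **(G3)** for every $\alpha$, the spaces $(X,d)$ and $(X,d_\infty)$ have the same $\Delta^1_1(\varepsilon,\alpha)$ subsets.

We call the presented space $(X,d_\infty)$ a *witness*. The witness and the parameter are **strong** if, in addition, the identity $(X,d_\infty)\to(X,d)$ is $\varepsilon$-recursive.

### Previous results

The main theorem of Gregoriades [G1, Theorem 2.1] says that every $A$ has a good parameter $\varepsilon\le_T\mathcal O$. He also showed that if $A$ has a $\Delta^1_1$ good parameter, then the $\Delta^1_1$ points are dense in $A$ and in $X\setminus A$. When $X$ is recursively zero-dimensional and $A\in\mathbf\Delta^0_2$, he proved two further statements [G1, Theorem 3.10]:

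1. This density condition suffices for a $\Delta^1_1$ good parameter.
2. If it fails, then $\mathcal O\le_h\varepsilon$ for every good $\varepsilon$.

He asked whether this theorem extends above $\mathbf\Delta^0_2$. He also found $\Delta^1_1$ good parameters for countable $\Delta^1_1$ subsets of perfect recursively zero-dimensional spaces [G1, Theorem 3.9].

Later effective changes of topology include the level-by-level version of Day, Greenberg, Harrison-Trainor and Turetsky [DGHT, §2], and the version of Kechris and Wolman [KW, §2] with a $\Delta^1_1$ basis and metric. These do not supply an effective dense sequence, which a presentation requires. To my knowledge, the results of [G1] are the best previous ones on the parameter.

### New results

**Theorem 1.** Let $\varepsilon\in\mathcal N$.

(a) $\varepsilon$ is good for $A$ if and only if the $\Delta^1_1(\varepsilon)$ points are dense in both $A$ and $X\setminus A$.

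(b) $\varepsilon$ is strong for $A$ if and only if each of $A$ and $X\setminus A$ is empty or contains a dense $\varepsilon$-recursive sequence.

(c) In both cases the witness can be taken zero-dimensional. If $A\in\mathbf\Delta^0_\xi$ with $3\le\xi<\omega_1$, it can also be taken with $\mathcal T_\infty\subseteq\mathbf\Sigma^0_\xi$. For strong witnesses this fails at $\xi=2$.

In particular, the set $G(A)$ of good parameters is closed upwards under $\le_h$. If some hyperarithmetical parameter is good, then no parameter is needed at all.

**Theorem 2.** A parameter $\varepsilon$ is good for all $X$ and $A$ if and only if $\mathcal O\le_h\varepsilon$. It is strong for all $X$ and $A$ if and only if $\mathcal O$ is $\Pi^0_1(\varepsilon)$. There is a single $\varepsilon$, strong for all $X$ and $A$, with $\varepsilon'\equiv_T\mathcal O$, and this is the least possible jump.

Let $(V_j)$ enumerate the basic balls of $X$, and put $H(B)=\{j:V_j\cap B\ne\emptyset\}$.

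**Theorem 3.** Exactly one of the following holds.

- **(I)** $G(A)=\mathcal N$.
- **(II)** $G(A)=\{\varepsilon:\exists\alpha\in P\ (\alpha\le_h\varepsilon)\}$ for a nonempty $\Pi^0_1$ set $P\subseteq\mathcal N$ without $\Delta^1_1$ members. In this case $G(A)$ has no least hyperdegree, and it contains an $\varepsilon$ with $\omega_1^\varepsilon=\omega_1^{CK}$.
- **(III)** $G(A)=\{\varepsilon:\mathcal O\le_h\varepsilon\}$.

Case (III) holds exactly when $H(A)$ or $H(X\setminus A)$ is not $\Delta^1_1$. Case (II) never holds for $A\in\mathbf\Delta^0_2$, but every $P$ as in (II) occurs for some $\Sigma^0_2$ set $A\subseteq\mathcal N$.

This answers Gregoriades's question. Statement 1 holds for all $\Delta^1_1$ sets in all spaces. Statement 2 holds for $\mathbf\Delta^0_2$ sets in all spaces, and fails for $\Sigma^0_2$ sets.

Theorem 4 (§6) characterizes the parameters that have a witness without isolated points, and shows that such a witness can be taken to be $\mathcal N$ itself. Theorem 5 (§7) gives a necessary and sufficient condition for a Borel-uniform change of topology.

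**The idea.** The proof in [G1] represents $A$ by the branches of a tree, and then needs to know which nodes extend to branches. We instead remove a countable dense set $D$ from $A$, represent only $A\setminus D$ by branches, and place the points of $D$ on the *nodes*. Extendibility never has to be decided. The space of nodes and branches of a tree was used by Gregoriades [G2] to study spaces up to $\Delta^1_1$ isomorphism. The new step is to map it continuously and bijectively onto a prescribed set.

## 2. Standard tools

Let $(r_i)$ be the presentation of $X$. A real $\gamma$ *codes* a sequence $(x_n)$ if $d(x_n,r_{\gamma(\langle n,k\rangle)})<2^{-k}$ for all $n,k$. The set of codes is arithmetical. A sequence is recursive, or $\Delta^1_1$, exactly when it has such a code. We write $N_t$ for the set of infinite extensions of a string $t$.

We use the following facts and their relativizations. See [G2, §1] for the effective theory in spaces with isolated points.

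**(F1)** [M, 4A.7, 4D.7] Every $\Delta^1_1$ subset of $X$ is $p[F]$, where $F\subseteq\mathcal N$ is $\Pi^0_1$ and $p:\mathcal N\to X$ is recursive and injective on $F$. A $\Delta^1_1$ injection on a $\Delta^1_1$ set has $\Delta^1_1$ image and preserves hyperdegrees. Applying the first assertion to a singleton shows that every $\Delta^1_1$ real is recursive in a $\Pi^0_1$ singleton of $\mathcal N$.

**(F2)** [M, 4D.3, 4D.6] If $Q$ is $\Pi^1_1$, so is $Q^*=\{z:\exists y\in\Delta^1_1(z)\ Q(z,y)\}$. On any $\Delta^1_1$ subset of $Q^*$ there is a $\Delta^1_1$ function $f$ with $Q(z,f(z))$.

**(F3)** (Louveau [L]) If $\xi<\omega_1^{CK}$, every $\Delta^1_1$ set in $\mathbf\Sigma^0_\xi$ is $\Sigma^0_\xi(\eta)$ for some $\eta\in\Delta^1_1$.

**(F4)** (See [S, Chapters II–III].) A $\Sigma^1_1$ subset of $\omega$ that is not $\Delta^1_1$ has the hyperdegree of $\mathcal O$ (Spector). A nonempty $\Sigma^1_1$ set $P\subseteq\mathcal N$ has a member $\alpha$ with $\omega_1^\alpha=\omega_1^{CK}$, and hence $\mathcal O\not\le_h\alpha$ (Gandy). For each $\beta\notin\Delta^1_1$, it also has a member $\alpha$ with $\beta\not\le_h\alpha$ (Kreisel).

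**(F5)** [M, 4F] Every nonempty compact $\Delta^1_1$ set has a $\Delta^1_1$ point.

**Lemma 2.1.** Let $B\subseteq X$ be nonempty and $\Delta^1_1$.

(a) If the $\Delta^1_1$ points are dense in $B$, then $H(B)$ is $\Delta^1_1$ and $B$ contains a dense $\Delta^1_1$ sequence.

(b) If $B$ is infinite and contains a dense recursive (respectively $\Delta^1_1$) sequence, then it contains an injective one.

*Proof.* (a) The set $H(B)$ is $\Sigma^1_1$. It equals $Q^*$ for the relation $Q(j,x)\iff x\in V_j\cap B$. Apply (F2).

(b) Let $(x_n)$ be the given sequence. We build a list recursively in its code. At stage $m$, consider $x_0,\dots,x_m$ in turn. Approximate to within $2^{-m}$ the distances from the current point to all points already listed, and list it if all these approximations exceed $2^{-m}$.

The listed points are distinct. For every $m\ge n$, the point $x_n$ is within $2^{1-m}$ of a listed point. So the list is dense in $B$, and therefore infinite. ∎

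## 3. Trees and labels

**Lemma 3.1.** Let $C\subseteq X$ be $\Delta^1_1$. There are a recursive tree $T$ on $\omega$ containing all strings of length at most $1$, a bijection $\pi:[T]\to C$, and a recursive assignment $t\mapsto c_t$ of points of the presentation, such that
$$d(\pi(\alpha),c_{\alpha\restriction k})<2^{-k}\qquad(\alpha\in[T],\ k\ge2).$$
If $C\in\mathbf\Sigma^0_\xi$ with $\xi\ge2$, we can also arrange that $\pi$ maps open subsets of $[T]$ to $\mathbf\Sigma^0_\xi$ subsets of $X$.

*Proof.* Suppose $F$ is a $\Pi^0_1$ subset of $\mathcal N$ and $p:F\to C$ is a computable bijection. Such a pair exists by (F1). Take a Turing functional $\nu$, total on $F$, with $d(p(\beta),r_{\nu(\beta)(k)})<2^{-k-1}$.

The graph of $\nu\restriction F$ is $\Pi^0_1$ and projects homeomorphically onto $F$. After pairing coordinates, it is the body of a recursive tree $T$. Let $\pi$ be the projection followed by $p$. If $t$ codes a pair $(u,v)$ of strings of length $k\ge1$, let $c_t=r_{v(k-1)}$. Adding all strings of length at most $1$ does not change $[T]$. This proves the first assertion.

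For the second, it suffices to choose $F$ and $p$ so that $p$ maps open sets to $\mathbf\Sigma^0_\xi$ sets. We effectivize Kuratowski's change of topology [K, 22.18]. Since $C$ has recursive Borel rank, we may assume $\xi<\omega_1^{CK}$. By (F3), $C$ has a hyperarithmetical $\mathbf\Sigma^0_\xi$ code. This gives a well-founded tree $E$ and sets $C_u$, $u\in E$, such that:

- $C_\emptyset=C$, and $C_u\in\mathbf\Delta^0_\xi$ for $u\neq\emptyset$;
- $C_u$ is open for terminal $u$;
- $C_u=\bigcup_n(X\setminus C_{u^\frown n})$ for nonterminal $u$.

Put $C_u=\emptyset$ for $u\notin E$. For $x\in C$, let $\chi(x)$ record which of the sets $C_u$ and $V_j$ contain $x$. We regard $\chi(x)$ as a point of $2^\omega$.

By induction on $E$, a pair $(x,\gamma)$ lies in the graph of $\chi$ exactly when:

- $\gamma$ is correct about $x$ for the sets $V_j$, and for $C_u$ when $u$ is terminal or outside $E$;
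- $\gamma(u)=1\iff\exists n\ \gamma(u^\frown n)=0$, for nonterminal $u\in E$;
- $\gamma(\emptyset)=1$.

So the graph is $\Pi^0_2$ in the code. Because $\chi$ records the balls $V_j$, it is injective and its inverse is computable. Thus $\chi[C]$ is homeomorphic to the graph, hence Polish, hence $G_\delta$. It is $\Delta^1_1$ by (F1).

By (F3) and (F1), there are a $\Pi^0_1$ singleton $\eta$ and a recursive relation $S$ such that
$$\gamma\in\chi[C]\iff\forall n\,\exists m\ S(\eta,\gamma,n,m).$$
Let $F$ consist of the triples $(\eta,\gamma,\delta)$ in which $\gamma\in2^\omega$ and each $\delta(n)$ is the least such $m$. Then $F$ is $\Pi^0_1$ and projects homeomorphically onto $\chi[C]$. Put $p(\eta,\gamma,\delta)=\chi^{-1}(\gamma)$.

The image under $p$ of an open set is a countable union of sets $C\cap L$, where $L$ is a finite Boolean combination of sets $V_j$ and $C_u$ with $u\ne\emptyset$. Such a union is $\mathbf\Sigma^0_\xi$. ∎

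Given the data of Lemma 3.1, define for $t\in T$
$$U_t=\{x: d(x,c_{t\restriction k})<2^{-k}\text{ for all }2\le k\le|t|\}.$$
Define $U_t^+\supseteq U_t$ in the same way with radii $2^{1-k}$. These open sets decrease as $t$ is extended, and
$$U_t=X\ \ (|t|\le1),\qquad \pi(\alpha)\in U_{\alpha\restriction k},\qquad \operatorname{diam}U_t^+\le2^{2-|t|}\ \ (|t|\ge2).\tag{1}$$

Fix a recursive enumeration of $T$ without repetitions.

**Lemma 3.2.** Suppose $R\subseteq\omega\times T$ contains all $(n,t)$ with $|t|\le1$. Let $g(n)$ be the first $t\notin\{g(m):m<n\}$ with $R(n,t)$. Then $g$ is an $R$-recursive injection. Its range contains every $t$ such that $R(n,t)$ holds for infinitely many $n$.

*Proof.* There are infinitely many nodes of length $1$, so $g$ is total. If $t$ is never used, then $g(n)$ precedes $t$ whenever $R(n,t)$ holds. By injectivity, there are only finitely many such $n$. ∎

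Let $W=\omega^{<\omega}\cup\omega^\omega$. For $u\ne v$ in $W$, put $\rho(u,v)=2^{-k}$, where $k$ is the length of their longest common initial segment. This is a complete ultrametric. Finite strings are isolated, and $T\cup[T]$ is the closure of $T$.

## 4. Proof of Theorem 1

The main step is a Lusin–Suslin theorem in which the domain is recursively presented.

**Proposition 4.1.** Let $B\subseteq X$ be nonempty and $\Delta^1_1$.

(a) If the $\Delta^1_1$ points are dense in $B$, there are a recursively presented complete ultrametric space $Y$ of diameter at most $1$ and a continuous $\Delta^1_1$ bijection $h:Y\to B$.

(b) If $B$ contains a dense recursive sequence, there are such $Y$ and $h$ with $h$ recursive.

In both cases, if $B\in\mathbf\Sigma^0_\xi$ and $\xi\ge3$, we can arrange that $h$ maps open sets to $\mathbf\Sigma^0_\xi$ sets.

*Proof.* If $B$ is finite, take $Y$ finite and discrete. Otherwise, Lemma 2.1 gives an injective dense sequence $(a_n)$ in $B$, which is $\Delta^1_1$ in case (a) and recursive in case (b). Let $D=\{a_n:n\in\omega\}$, and apply Lemma 3.1 to the $\Delta^1_1$ set $C=B\setminus D$. Every point of $C$ is an accumulation point of $D$. So (1) gives
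$$U_{\alpha\restriction k}\cap D\text{ is infinite for all }\alpha\in[T]\text{ and all }k.\tag{2}$$

(a) For $t\in T$, let $t^*$ be the longest initial segment $s\sqsubseteq t$ such that $U_s\cap D$ is infinite. Put
$$R(n,t)\iff a_n\in U_{t^*}.$$
This relation is arithmetical in a code of $(a_n)$, and every $t$ is related to infinitely many $n$. So Lemma 3.2 gives a $\Delta^1_1$ bijection $g:\omega\to T$.

Let $Y=T\cup[T]$, presented by the fixed recursive enumeration of $T$. This presentation is recursive, since it does not involve $g$. Define
$$h(g(n))=a_n,\qquad h(\alpha)=\pi(\alpha)\quad(\alpha\in[T]).\tag{3}$$
Then $h$ is a $\Delta^1_1$ bijection onto $B$.

Continuity needs checking only at points $\alpha\in[T]$. If a node $t$ extends $\alpha\restriction k$, then so does $t^*$, by (2). Hence $h(t)\in U_{\alpha\restriction k}$. The same holds for branches extending $\alpha\restriction k$, by (1). The diameters of these sets tend to $0$, so $h$ is continuous at $\alpha$.

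(b) By approximating finitely many distances for each pair $(n,t)$, choose a recursive relation $R$ such that
$$a_n\in U_t\ \Longrightarrow\ R(n,t)\ \Longrightarrow\ a_n\in U_t^+.$$
Lemma 3.2 gives a recursive injection $g:\omega\to T$. By (2), its range contains every initial segment of every branch. Therefore $Y=\operatorname{ran}(g)\cup[T]$ is the closure of $\operatorname{ran}(g)$ in $W$, and $(g(n))_n$ is a recursive presentation of $Y$.

Define the bijection $h$ by (3). We have $h(y)\in U_t^+$ whenever $t\sqsubseteq y$. Thus, for $k\ge2$,
$$\rho(y,y')\le2^{-k}\ \Longrightarrow\ d(h(y),h(y'))\le2^{2-k}.\tag{4}$$
So $h$ has a recursive modulus of uniform continuity, and it maps the presentation to a recursive sequence. Hence $h$ is recursive.

Finally, suppose $B\in\mathbf\Sigma^0_\xi$ with $\xi\ge3$. Then $C\in\mathbf\Sigma^0_\xi$, because $D$ is countable. Use the second assertion of Lemma 3.1. For open $O\subseteq Y$, the set $h[O]$ is the union of $\pi[O\cap[T]]$ and a countable set, so it is $\mathbf\Sigma^0_\xi$. ∎

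**Sufficiency in Theorem 1.** Apply Proposition 4.1, relative to $\varepsilon$, to each of $A$ and $X\setminus A$ that is nonempty. Take the disjoint union $Y$ of the resulting spaces, at distance $2$ from each other. We obtain a continuous $\Delta^1_1(\varepsilon)$ bijection $h:Y\to X$, which is $\varepsilon$-recursive in case (b).

Transport the metric and the presentation along $h$. Then (G1) holds by continuity, (G2) by construction, and (G3) by (F1). The positive assertions of (c) follow from the proposition.

**Necessity.** Let $(x_n)$ be the presentation of a witness. By (G1) and (G2), it meets every nonempty relatively open subset of $A$ and of $X\setminus A$. Each $\{x_n\}$ is $\Delta^1_1(\varepsilon)$ in $(X,d_\infty)$, hence in $(X,d)$ by (G3). So each $x_n$ is a $\Delta^1_1(\varepsilon)$ point. This proves (a).

If the witness is strong, then $(x_n)$ is an $\varepsilon$-recursive sequence in $(X,d)$. The set $\{n:x_n\in A\}$ is $\varepsilon$-recursive by (G2). This proves (b).

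**Failure at $\xi=2$.** Let $X=2^\omega$ and $K=\{x:\forall n\ x(2n+1)=0\}$. Identify $K$ with $2^\omega$ through the even coordinates. Choose an arithmetical $z\in K$ that has an initial segment in every dense $\Pi^0_1$ set of strings. Put $A=K\setminus\{z\}$, a set that is both $\Delta^1_1$ and $\mathbf\Delta^0_2$.

The eventually zero points of $K$ are dense in $A$, and those of $X\setminus K$ are dense in $X\setminus A$. So a recursive parameter is strong for $A$.

Suppose it has a strong witness with $\mathcal T_\infty\subseteq\mathbf\Sigma^0_2$. Let $(a_n)$ recursively list the points of the presentation that lie in $A$. The inclusion $K\to(X,d_\infty)$ is of Baire class $1$, so its continuity points are dense [K, 24.14]. Hence each of the $\Pi^0_1$ sets
$$\{\sigma: d_\infty(a_m,a_n)\le2^{-k}\text{ whenever }a_m\text{ and }a_n\text{ extend }\sigma\},\qquad k\in\omega,$$
is dense, and so contains an initial segment of $z$.

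Take a sequence of points $a_n$ converging to $z$ in $\mathcal T$. It is $d_\infty$-Cauchy, so it has a $d_\infty$-limit in the $d_\infty$-closed set $A$. By (G1) this limit is $z$, a contradiction. ∎

I do not decide whether the bound $\xi\ge3$ can be lowered for witnesses that are not strong.

## 5. The possible sets of parameters

**Proof of Theorem 2.** Suppose $\mathcal O$ is $\Pi^0_1(\varepsilon)$. Then every $\Sigma^1_1$ subset of $\omega$ is r.e. in $\varepsilon$. Write a nonempty $\Delta^1_1$ set $B$ as $p[F]$, using (F1). The tree $\{t:N_t\cap F\ne\emptyset\}$ is r.e. in $\varepsilon$ and has no terminal nodes. Starting at each node and repeatedly searching for a successor gives a dense $\varepsilon$-recursive sequence in $F$. Its image is dense in $B$. By Theorem 1(b), $\varepsilon$ is strong for every $A$.

In particular, $\mathcal O$ is good for every $A$. By Theorem 1(a), so is every $\varepsilon\ge_h\mathcal O$.

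For the converses, take uniformly recursive trees $T_e$ with $[T_e]\neq\emptyset\iff e\notin\mathcal O$. Let
$$A=\{e^\frown\alpha:\alpha\in[T_e]\}.$$
If $\varepsilon$ is good for $A$, then $\mathcal O\le_T H(A)\le_h\varepsilon$, by Theorem 1 and Lemma 2.1. If $\varepsilon$ is strong for $A$, then the first coordinates of a dense $\varepsilon$-recursive sequence in $A$ enumerate $S=\omega\setminus\mathcal O$. So $\mathcal O$ is $\Pi^0_1(\varepsilon)$, and $\mathcal O\le_T\varepsilon'$.

It remains to find an enumeration $\varepsilon$ of $S$ with $\varepsilon'\le_T\mathcal O$. We use the usual forcing of the jump. Start with $\sigma_0=\emptyset$. Given $\sigma_e\in S^{<\omega}$, ask whether some $\tau\in S^{<\omega}$ extending $\sigma_e$ makes the $e$-th oracle machine halt on input $e$. This question is $\Sigma^1_1$, so $\mathcal O$ answers it uniformly. Take the first such $\tau$ if there is one, and $\tau=\sigma_e$ otherwise. Append the $e$-th element of $S$ to get $\sigma_{e+1}$. Then $\varepsilon=\bigcup_e\sigma_e$ has range $S$, and the answers compute $\varepsilon'$. ∎

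**Proof of Theorem 3.** Suppose one of $H(A)$ and $H(X\setminus A)$ is not $\Delta^1_1$. By (F4), it has the hyperdegree of $\mathcal O$. By Theorem 1 and Lemma 2.1, it is hyperarithmetical in every good parameter. Together with Theorem 2, this gives (III).

Now suppose both sets are $\Delta^1_1$. Let $Q$ be the set of codes of sequences that meet $V_j\cap A$ for every $j\in H(A)$, and meet $V_j\setminus A$ for every $j\in H(X\setminus A)$. Then $Q$ is nonempty and $\Delta^1_1$. By Theorem 1 and Lemma 2.1,
$$G(A)=\{\varepsilon:\exists\gamma\in Q\ (\gamma\le_h\varepsilon)\}.$$
By (F1), we can replace $Q$ by a $\Pi^0_1$ set $P$ whose members have the same hyperdegrees.

If $P$ has a $\Delta^1_1$ member, we get (I). Otherwise we get (II), whose further assertions follow from the basis theorems of Gandy and Kreisel. Gandy's theorem also shows that (II) excludes (III). Clearly (I) excludes both.

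Next let $A\in\mathbf\Delta^0_2$, and suppose (III) fails. Let $B$ be $A$ or its complement. By (F3), $B=\bigcap_nO_n$, where the $O_n$ are uniformly $\Sigma^0_1(\eta)$ for some $\eta\in\Delta^1_1$. Say that one ball is *formally inside* another if its radius plus the distance between their centres is less than the other's radius.

Start from any basic ball meeting $B$. Recursively in $\eta\oplus H(B)$, choose successive basic balls meeting $B$, where the $n$-th has radius less than $2^{-n}$ and is formally inside both its predecessor and a ball enumerated into $O_n$. Their centres converge to a $\Delta^1_1$ point of $B$ in the starting ball. Theorem 1 now gives (I).

Finally, given a nonempty $\Pi^0_1$ set $P$, consider the $\Sigma^0_2$ set
$$A_P=\{u^\frown(\alpha+1):u\in\omega^{<\omega},\ \alpha\in P\},$$
where $1$ is added coordinatewise. Its complement contains all eventually zero sequences. Every member of $A_P$ computes a member of $P$, and every member of $P$ computes a dense sequence in $A_P$. By Theorem 1, $G(A_P)=\{\varepsilon:\exists\alpha\in P\ (\alpha\le_h\varepsilon)\}$. ∎

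## 6. Witnesses without isolated points

The witnesses constructed above have many isolated points. The next theorem says exactly when these can be avoided. It is an effective counterpart of Sierpiński's theorem that a nonempty Borel set consisting of condensation points of itself is a continuous injective image of $\mathcal N$.

**Theorem 4.** The following are equivalent.

(i) $\varepsilon$ is good for $A$, with a witness that has no isolated points.

(ii) $\varepsilon$ is good for $A$, with a witness isometric to $\mathcal N$ with its standard presentation.

(iii) Every nonempty relatively open subset of $A$ or of $X\setminus A$ contains a nonempty compact perfect $\Delta^1_1(\varepsilon)$ set.

*Proof.* We suppress $\varepsilon$. Clearly (ii) implies (i).

Assume (i). A relatively open set as in (iii) is $\mathcal T_\infty$-open. The usual Cantor scheme gives a recursive injection of $2^\omega$ into it, with respect to $d_\infty$. The range is compact and perfect in $\mathcal T$ by (G1), and is $\Delta^1_1$ by (F1) and (G3). This gives (iii).

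Assume (iii), and let $B$ be a nonempty set among $A$ and $X\setminus A$. It suffices to find a continuous $\Delta^1_1$ bijection $\mathcal N\to B$. If both sets are nonempty, we then combine the two maps using the parity of the first coordinate, and transport the metric as in §4.

*Step 1: a sequence of Cantor sets.* Code a continuous map $e:2^\omega\to X$ by its values at the eventually zero sequences. By compactness, being a code of a continuous injection is an arithmetical condition. So "$e$ is a continuous injection into $V_j\cap B$" is $\Pi^1_1$ in $j$ and the code.

Let $K$ be a nonempty compact perfect $\Delta^1_1$ set. Applying (F5) to its intersections with closed basic balls shows that its $\Delta^1_1$ points are dense. By Lemma 2.1, it has a dense $\Delta^1_1$ sequence. A Cantor scheme built from that sequence gives a continuous injection $2^\omega\to K$ with a $\Delta^1_1$ code.

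It follows from (iii) and Lemma 2.1 that $H(B)$ is $\Delta^1_1$. Take a $\Delta^1_1$ list $(j_n)$ of $H(B)$ in which every member occurs infinitely often. By (F2), there is a $\Delta^1_1$ sequence of codes of continuous injections $e_n:2^\omega\to V_{j_n}\cap B$.

*Step 2: making the ranges disjoint.* We use a standard fusion. At stage $k$, choose binary strings $\sigma(n,u)$ for $n\le k$ and $u\in2^{k-n}$. We require that $\sigma(n,v^\frown i)$ properly extend $\sigma(n,v)$, and that the sets $e_n[N_{\sigma(n,u)}]$ chosen at this stage be pairwise disjoint.

This is possible because the finitely many sets being refined are infinite: choose distinct points and use continuity. The requirements are arithmetical in the codes, so taking the first suitable choice at each stage gives a $\Delta^1_1$ construction.

Replace $e_n$ by the map $y\mapsto e_n(\bigcup_m\sigma(n,y\restriction m))$. The ranges $K_n$ are now pairwise disjoint. Every open set meeting $B$ contains infinitely many of them.

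*Step 3: placing them on a tree.* Fix a recursive injection $\iota:\mathcal N\to2^\omega$, and put $E_n=e_n\circ\iota$. The set $C=B\setminus\bigcup_nE_n[\mathcal N]$ is $\Delta^1_1$ by (F1). Apply Lemma 3.1 to it.

Let $t^*$ be the longest $s\sqsubseteq t$ such that $U_s$ contains infinitely many $K_n$, and put $R(n,t)\iff K_n\subseteq U_{t^*}$. By compactness, $R$ is arithmetical in the codes. Lemma 3.2 gives a $\Delta^1_1$ bijection $g:\omega\to T$.

Write $2t$ and $2\alpha$ for coordinatewise doubling. For $t\in T$, let
$$M_t=\bigcup\{N_{(2t)^\frown m}: m\notin\{2i:t^\frown i\in T\}\}.$$
These clopen sets partition the complement of $\{2\alpha:\alpha\in[T]\}$. Each union is indexed by an infinite recursive set, so there are uniformly recursive homeomorphisms $\varphi_t:M_t\to\mathcal N$. Define
$$h(2\alpha)=\pi(\alpha)\quad(\alpha\in[T]),\qquad h\restriction M_{g(n)}=E_n\circ\varphi_{g(n)}.$$
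This is a $\Delta^1_1$ bijection $\mathcal N\to B$, continuous on each $M_t$.

If $\alpha\in[T]$, then $U_{\alpha\restriction k}$ meets $B$. So $t\sqsupseteq\alpha\restriction k$ implies $t^*\sqsupseteq\alpha\restriction k$. Hence $h[N_{2(\alpha\restriction k)}]\subseteq U_{\alpha\restriction k}$, and $h$ is continuous at $2\alpha$. ∎

## 7. Borel families

For $X$ closed in $\mathcal N$, [G1, Theorem 4.2] chooses codes for refined spaces in a Borel way. It assumes that each section is countable, co-countable, or a $\mathbf\Delta^0_2$ set satisfying the density condition. The next theorem allows arbitrary Borel sections, and makes the metrics themselves jointly Borel.

**Theorem 5.** Let $Z$ and $X$ be nonempty Polish spaces, and let $P\subseteq Z\times X$ be Borel. The following are equivalent.

(i) There are complete metrics $d_z$ on $X$ and Borel maps $f_n:Z\to X$ such that $(z,x,y)\mapsto d_z(x,y)$ is Borel and, for every $z$, the metric $d_z$ refines the topology of $X$, makes $P_z$ clopen, and makes $(f_n(z))_n$ dense.

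(ii) For some $\varepsilon$ presenting both spaces, and every $z$, the $\Delta^1_1(\varepsilon,z)$ points are dense in $P_z$ and in $X\setminus P_z$.

(iii) There are Borel maps $f_n:Z\to X$ such that, for every $z$, the sequence $(f_n(z))_n$ meets every nonempty relatively open subset of $P_z$ and of $X\setminus P_z$.

Moreover, any maps satisfying (iii) can be used in (i).

*Proof.* For (i)⇒(ii), take $\varepsilon$ relative to which all the $f_n$ are $\Delta^1_1$.

For (ii)⇒(iii), enlarge $\varepsilon$ so that $P$ is $\Delta^1_1(\varepsilon)$. The set $\{(z,j):V_j\cap P_z\ne\emptyset\}$ is $\Sigma^1_1(\varepsilon)$, and it is $\Pi^1_1(\varepsilon)$ by (F2). On this set, (F2) gives a Borel choice of a point in $V_j\cap P_z$. Extend the choice by a constant, and do the same for the complement of $P$.

For (iii)⇒(i), work in $Z\times X\times2$. Put
$$B^z=\{(z,x,1_P(z,x)):x\in X\},\qquad a_n(z)=(z,f_n(z),1_P(z,f_n(z))).$$
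The sequence $(a_n(z))_n$ is dense in $B^z$. Apply the relativized Lemma 3.1 to the Borel set
$$C=\bigcup_z\big(B^z\setminus\{a_n(z):n\in\omega\}\big).$$

For each $z$, run the procedure of Lemma 3.2 with the relation $a_n(z)\in U_t$, except that a repeated point keeps its earlier label. The labels $g_z(n)$ are Borel in $z$, by induction on $n$. Define an injection $\lambda_z:B^z\to W$ by $\lambda_z(a_n(z))=g_z(n)$, and by $\lambda_z=\pi^{-1}$ on $C\cap B^z$. These maps are jointly Borel.

We claim that the range of $\lambda_z$ is the closure of $\operatorname{ran}(g_z)$. If $\pi(\alpha)\in B^z$, then each $U_{\alpha\restriction k}$ contains infinitely many distinct points $a_n(z)$. So every $\alpha\restriction k$ is a label, and $\alpha$ lies in the closure.

Conversely, a point $\alpha$ of the closure that is not a label belongs to $[T]$. Each $U_{\alpha\restriction k}$ then contains some $a_n(z)$. By (1), $\pi(\alpha)$ has first coordinate $z$, so it lies in $B^z$. This proves the claim.

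The estimate (4) holds for $\lambda_z^{-1}$, so this map is continuous. Identify $B^z$ with $X$, and let $d_z$ be the pullback of $\rho$ under $\lambda_z$. By the claim, $d_z$ is complete and $(f_n(z))_n$ is dense. Both $x\mapsto x$ and $x\mapsto1_P(z,x)$ are $d_z$-continuous. This gives (i). ∎

## References

[DGHT] A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky, *Iterated priority arguments in descriptive set theory*, Bull. Symbolic Logic 30 (2024); arXiv:2211.07958.

[G1] V. Gregoriades, *Turning Borel sets into clopen sets effectively*, Fund. Math. 219 (2012); arXiv:1203.6874. Numbering follows the arXiv version.

[G2] V. Gregoriades, *Classes of Polish spaces under effective Borel isomorphism*, Mem. Amer. Math. Soc. 240 (2016), no. 1135.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KW] A. S. Kechris and M. Wolman, *An effective version of Nadkarni's Theorem*, arXiv:2305.14518.

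[L] A. Louveau, *A separation theorem for $\Sigma^1_1$ sets*, Trans. Amer. Math. Soc. 260 (1980), 363–378.

[M] Y. N. Moschovakis, *Descriptive Set Theory*, 2nd ed., Amer. Math. Soc., 2009.

[S] G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
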